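\documentclass{amsart}

\begin{document}

\title{Guillera's binomial series by a difference of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By telescoping a product of two beta functions, and then its square, we
prove Guillera's one-parameter series for $1/\pi$ and $1/\pi^2$ by hand
and without Carlson's theorem.
\end{abstract}

\maketitle

\section{The telescoping method}

For complex $x,h$ other than $0,-1,-2,\dots$, the beta function
$B(x,h)=\Gamma(x)\Gamma(h)/\Gamma(x+h)$ satisfies
\begin{gather}
hB(x,h)=(x+h)B(x,h+1),\qquad hB(x+1,h)=xB(x,h+1),\label{beta}\\
B(x+m,h)\sim\Gamma(h)\,m^{-h}\qquad(m\to\infty).\label{asym}
\end{gather}
Throughout, $r$ is $1$ or $2$, $n\ge0$ is an integer, $k$ is any complex
number other than $-\frac12,-\frac32,\dots$, and
\[
p=n+\tfrac12,\qquad q=k+\tfrac12,\qquad
t(x,y,h)=B(x,h)B(y,h),\qquad T=t(p,q,p).
\]
Let
\begin{gather*}
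A_r(n,k)=\frac{(-1)^{rn}}{\pi^{2r}}\binom{q-1}{2n}T^r,\qquad
F_r(n,k)=\frac{(8n)^{r+1}}{4n-2k-1}\,A_r(n,k),\\
G_1(n,k)=(20n+2k+3)\,A_1(n,k),\\
G_2(n,k)=(120n^2+84nk+34n+10k+3)\,A_2(n,k),\\
H_r(n,k)=G_r(n,n+k)+F_r(n+1,n+k).
\end{gather*}
We need $F_r$ only for $n\ge1$, and then its denominator $2(2n-q)$
cancels against a factor of the binomial coefficient. The reflection
formula gives
\[
\cos(\pi k)\,\Gamma(2n-k+\tfrac12)\,\Gamma(k+\tfrac12)
=\pi\,(2n)!\binom{q-1}{2n},
\]
so these are exactly the functions of Guillera \cite{G1}, and the
excluded values of $k$ are the poles of $G_r$. His theorem, which we
prove for all other complex $k$, is
\begin{equation}\label{main}
\sum_{n=0}^\infty G_r(n,k)=\sum_{n=0}^\infty H_r(n,k)
=2\Bigl(\frac4\pi\Bigr)^r.
\end{equation}

The proof in \cite{G1} uses two computer-certified WZ-pairs, Carlson's
theorem and a theorem of Zeilberger. We follow the older idea of Kummer
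and Markov of iterating recurrences for a slowly convergent series (see
also Wilf \cite{W}). Our series $S_1$ and $S_2$ below are special cases
of the four- and five-parameter series from which Chu \cite{C} and Chu
and Zhang \cite{CZ} derived formulae of Ramanujan and Guillera by
summation by parts. For $k=0$ and $k=n$, Guillera \cite{G2} obtained our
remainders $R_r(n,k)$ from four further WZ-pairs; in that paper $\pi$
also enters through a limit of Wallis type. The case $x=y$ of our
recurrences in $h$ is in Levrie and Campbell \cite[\S\S5--6]{LC}, who
prove the one for $S_2$ with a WZ certificate and Carlson's theorem;
Campbell \cite{Ca} uses Zeilberger's algorithm. The simplification here
is that the same product $t$ serves for $1/\pi$ and $1/\pi^2$, and that
each identity needed for $1/\pi^2$ comes from the one for $1/\pi$ by a
difference of squares. No hypergeometric summation theorem is used.

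From now on $h>0$ and $s=x+y+h$. To \emph{sum along the diagonal} means
to replace $(x,y)$ by $(x+m,y+m)$, hence $s$ by $s+2m$, and to sum over
$m\ge0$. By \eqref{asym}, the series
\[
S_r(x,y,h)=\sum_{m=0}^\infty(s-1+2m)^{r-1}\,t(x+m,y+m,h)^r
\]
converges for $h>\frac12$. It is symmetric in $x$ and $y$. Put
\begin{gather*}
U_r(0,k)=\pi^r,\qquad U_r(n,k)=2n\,S_r(p,q,p)\quad(n\ge1),\\
R_r(n,k)=2\Bigl(\frac4{\pi^2}\Bigr)^r(-1)^{rn}\binom{q-1}{2n}U_r(n,k).
\end{gather*}
We shall show that
\begin{gather}
R_r(n,k)-R_r(n,k+1)=F_r(n,k)\qquad(n\ge1),\label{F}\\
R_r(n,k)-R_r(n+1,k)=G_r(n,k)\qquad(n\ge0),\label{G}\\
\lim_{n\to\infty}R_r(n,k)=\lim_{n\to\infty}R_r(n,n+k)=0.\label{lim}
\end{gather}
The first two give $H_r(n,k)=R_r(n,n+k)-R_r(n+1,n+1+k)$. Thus both series
in \eqref{main} telescope to $R_r(0,k)=2(4/\pi)^r$, as required.

To prove \eqref{F}, write $t=t(x,y,h)$, $v=t(x+1,y,h)$ and
$t_+=t(x+1,y+1,h)$. By \eqref{beta} we have $xt=(x+h)v$ and
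$yv=(y+h)t_+$, so
\[
(y+h-1)^rt^r-(y+h)^rt_+^r
=\bigl[(y+h-1)^r-x^r\bigr]t^r+\bigl[(x+h)^r-y^r\bigr]v^r.
\]
The brackets equal $(h+y-x-1)(s-1)^{r-1}$ and $(h+x-y)s^{r-1}$. Summing
along the diagonal and using \eqref{asym}, we get for $h>\frac12$
\begin{equation}\label{xstep}
(h+y-x-1)S_r(x,y,h)+(h+x-y)S_r(x+1,y,h)=(y+h-1)^rt^r.
\end{equation}
At $(x,y,h)=(q,p,p)$, with $n\ge1$, this says
\[
(2n-q)U_r(n,k)+qU_r(n,k+1)=(2n)^{r+1}T^r.
\]
Multiplying by the polynomial $\binom{q-1}{2n}/(2n-q)=-\binom{q}{2n}/q$
and by $2(4/\pi^2)^r(-1)^{rn}$ gives \eqref{F}.

For later use we also take $(x,y,h)=(p,q,p+1)$ in \eqref{xstep}, with
$n\ge0$. The right side is then $(pT/2)^r$ by \eqref{beta}, and
multiplication by $(2p-q)/(2p)$ gives
\begin{equation}\label{mid}
\frac{q(2p-q)}{2p}\,S_r(p,q,p+1)
=\frac{2p-q}{2p}\Bigl(\frac{pT}2\Bigr)^r-\lambda\,U_r(n+1,k),
\end{equation}
where
\[
\lambda=\frac{(2p-q)(2p+1-q)}{2p(2p+1)},\qquad\text{so that}\qquad
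\lambda\binom{q-1}{2n}=\binom{q-1}{2n+2}.
\]

To prove \eqref{lim}, fix $k$ and let $n\ge3$. Write
$(z)_n=z(z+1)\cdots(z+n-1)$. Since $(z)_n/n!=O(n^{|z|})$ and
$(2n)!\ge n!^2$, the coefficients
\[
\binom{q-1}{2n}=\frac{(1-q)_{2n}}{(2n)!},\qquad
\binom{q+n-1}{2n}=(-1)^n\frac{(q)_n(1-q)_n}{(2n)!}
\]
grow at most like a power of $n$. So does $B(q+j,p)$, uniformly in the
integer $j\ge0$: Euler's integral bounds its modulus by $1$ when
$\operatorname{Re}(q+j)\ge1$, and \eqref{asym} covers the finitely many
other $j$. Moreover $0<B(p+m,p)\le1$, and the weight $s-1+2m$ is
$O(n(m+1))$. Hence, for some constant $c$, both remainders in \eqref{lim}
are $O(n^c)$ times
\[
\sum_{m=0}^\infty(m+1)B(p+m,p)=\int_0^1u^{p-1}(1-u)^{p-3}\,du\le4^{3-p},
\]
and \eqref{lim} follows.

Only \eqref{G} remains. We prove it for $r=1$ in Section 2 and for $r=2$
in Section 3.

\section{First pair of series}

Let
\[
X=(x+h)(y+h),\qquad Y=xy,\qquad D=h^2-(x-y)^2,\qquad w=t(x,y,h+1).
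\]
Then $D$ is constant along the diagonal, and \eqref{beta} gives
$t=Xw/h^2$ and $t_+=Yw/h^2$. From $X-Y=hs$ and $2(X+Y)=s^2+D$ we get
\begin{equation}\label{key}
(s-2h)X-(s+2h)Y=-hD.
\end{equation}
Multiply by $w/h^2$ and add $2(2h-1)t$ to both sides:
\[
(s+2h-2)\,t-(s+2h)\,t_+=2(2h-1)\,t-\frac Dh\,w.
\]
We sum this along the diagonal from $(x,y,h)=(p,q,p)$, where $D=q(2p-q)$.
The left side telescopes. If $n\ge1$, its boundary term at infinity is
$0$. If $n=0$, that term is $2\Gamma(\frac12)^2=2U_1(0,k)$ by
\eqref{asym}, while the first term on the right vanishes identically. In
both cases
\[
(4n+q)\,T=2U_1(n,k)-\frac{q(2p-q)}p\,S_1(p,q,p+1).
\]
Substituting \eqref{mid}, we find
\[
U_1(n,k)+\lambda U_1(n+1,k)
=\Bigl(\frac{4n+q}2+\frac{2p-q}4\Bigr)T=\frac{20n+2k+3}8\,T.
\]
Multiplied by $8\pi^{-2}(-1)^n\binom{q-1}{2n}$, this is \eqref{G}. So
\eqref{main} is proved for $r=1$.

Special cases are read off from the definitions, which can be written as
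\begin{gather*}
A_r(n,k)=(-1)^{rn}\frac{(\frac12-k)_{2n}}{(2n)!}
\left(\frac{(\frac12)_n^3\,\Gamma(k+\frac12)}
{\sqrt\pi\,(2n)!\,\Gamma(n+k+1)}\right)^r,\\
F_r(n+1,n+k)=\frac{(-2)^rp^{2r-1}(p-k)}{(2p+k)^r}\,A_r(n,n+k).
\end{gather*}
In particular $H_1(n,0)=(22n+3-p)A_1(n,n)$, and $k=0$ gives two series of
Ramanujan \cite{R}:
\[
\sum_{n=0}^\infty\frac{(-1)^n\binom{4n}{2n}\binom{2n}n^2}{2^{10n}}(20n+3)
=\frac8\pi,\qquad
\sum_{n=0}^\infty\frac{\binom{2n}n^3}{2^{12n}}(42n+5)=\frac{16}\pi.
\]
The choice $k=\frac14$ gives
\begin{align*}
\frac{\sqrt\pi}{\Gamma(\frac34)^2}
&=\frac{\sqrt2}8\sum_{n=0}^\infty
\frac{(-1)^n(\frac12)_n(\frac14)_{2n}}{n!^2(\frac14)_n2^{4n}}\,
\frac{40n+7}{4n+1}\\
&=\frac{3\sqrt2}8\sum_{n=0}^\infty
\frac{(\frac12)_{2n}^2(\frac12)_n}{n!^2(\frac14)_{2n}(\frac14)_n2^{8n}}\,
\frac{112n^2+88n+11}{(8n+1)(8n+5)}.
\end{align*}

\section{Second pair of series}

We multiply \eqref{key} by its conjugate
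\[
(s-2h)X+(s+2h)Y=s(X+Y)-2h^2s.
\]
Since $hs(X+Y)=X^2-Y^2$, the product can be written as
\[
\bigl[(s-2h)^2+D\bigr]X^2-\bigl[(s+2h)^2+D\bigr]Y^2=2h^3Ds.
\]
Multiply by $w^2/h^4$ and add $4(2h-1)(s-1)t^2$ to both sides:
\[
\bigl[(s+2h-2)^2+D\bigr]t^2-\bigl[(s+2h)^2+D\bigr]t_+^2
=4(2h-1)(s-1)\,t^2+\frac{2D}h\,s\,w^2.
\]
Again we sum along the diagonal from $(p,q,p)$. The boundary term at
infinity is $0$ if $n\ge1$. If $n=0$, it is
$4\Gamma(\frac12)^4=4U_2(0,k)$, while the first term on the right
vanishes identically. In both cases
\[
\bigl[(4n+q)^2+q(2p-q)\bigr]T^2
=4U_2(n,k)+\frac{2q(2p-q)}p\,S_2(p,q,p+1).
\]
The bracket equals $16n^2+10nq+q$. Substituting \eqref{mid}, we find
\begin{align*}
U_2(n,k)-\lambda U_2(n+1,k)
&=\Bigl(\frac{16n^2+10nq+q}4-\frac{p(2p-q)}8\Bigr)T^2\\
&=\frac{120n^2+84nk+34n+10k+3}{32}\,T^2.
\end{align*}
Multiplied by $32\pi^{-4}\binom{q-1}{2n}$, this is \eqref{G} for $r=2$.
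The proof of \eqref{main} is complete.

Here $H_2(n,0)=(204n^2+44n+3+p^2)A_2(n,n)$, so $k=0$ gives Guillera's two
series
\begin{gather*}
\sum_{n=0}^\infty\frac{\binom{4n}{2n}\binom{2n}n^4}{2^{16n}}
(120n^2+34n+3)=\frac{32}{\pi^2},\\
\sum_{n=0}^\infty\frac{(-1)^n\binom{2n}n^5}{2^{20n}}
(820n^2+180n+13)=\frac{128}{\pi^2}.
\end{gather*}
The choice $k=\frac14$ gives the remaining evaluations of \cite{G1}:
\begin{align*}
\frac\pi{\Gamma(\frac34)^4}
&=\frac18\sum_{n=0}^\infty
\frac{(\frac12)_n^3(\frac14)_{2n}}{n!^3(\frac14)_n^22^{6n}}\,
\frac{240n^2+110n+11}{(4n+1)^2}\\
&=\frac18\sum_{n=0}^\infty
\frac{(-1)^n(\frac12)_{2n}^3(\frac12)_n^3}
{n!^3(\frac14)_{2n}^2(\frac14)_n^22^{12n}}\\
&\qquad\times
\frac{26240n^4+41184n^3+21448n^2+4170n+279}{(8n+1)^2(8n+5)^2}.
\end{align*}

\end{document}
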